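# Lusztig–Xue pieces for arbitrary cocharacters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Premet proved that the Lusztig–Xue piece of a Dynkin cocharacter is the corresponding Hesselink stratum. We remove the hypothesis that the cocharacter is Dynkin. For every cocharacter $\lambda$ of a reductive group $G$, every $e\in\operatorname{Lie}G$ of $\lambda$-degree 2, and every characteristic, we compute the index $[G_e:G_e\cap P(\lambda)]$. It follows that the Lusztig–Xue piece of any cocharacter is either empty or a Hesselink stratum, and that which case occurs does not depend on the characteristic. We also prove a sharp lower bound for $\dim G_e/(G_e\cap P(\lambda))$. This bound strengthens Premet's theorem even for Dynkin cocharacters, and gives a short classification-free proof of it.

## 1. Introduction

### 1.1. Notation

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p\ge0$, with maximal torus $T$, Weyl group $W$ and Lie algebra $\mathfrak g$. Let $V$ be $\mathfrak g$ or $\mathfrak g^*$. Let $G_{\mathbb C}$ be the complex group with the same root datum. All stabilisers are taken with their reduced structure.

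Put $\Lambda=X_*(T)\otimes\mathbb Q$. For $\lambda,\mu\in\Lambda$, symbols such as $V(\lambda=2)$ and $V(\lambda<2,\mu\ge2)$ denote the sum of the $T$-weight spaces satisfying the stated conditions. The parabolic subgroup of $\lambda$ is $P(\lambda)=L(\lambda)U(\lambda)$, and $U^-(\lambda)=U(-\lambda)$.

Write $\mathcal O_\Delta$ for the nilpotent orbits of $\mathfrak g_{\mathbb C}$ and $\tau_\Delta$ for their Dynkin cocharacters. By Clarke and Premet [CP], the same labels index the Hesselink strata $\mathcal H(\Delta)$ of the nullcone of $V$.

For $\lambda\in\Lambda$ and $x\in V$, put
$$\iota(\lambda,x)=[G_x:G_x\cap P(\lambda)],$$
$$\mathrm{LX}(\lambda)=G\cdot\big(\{e\in V(\lambda=2):G_e\subset P(\lambda)\}+V(\lambda>2)\big).$$
The index $\iota(\lambda,x)$ is finite exactly when $G_x^\circ\subset P(\lambda)$. The sets $\mathrm{LX}(\tau_\Delta)$ are the Lusztig–Xue pieces.

### 1.2. Previous results

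Premet [P] proved that $\mathrm{LX}(\tau_\Delta)=\mathcal H(\Delta)$ for all $G$, $p$ and $\Delta$. His proof treats the exceptional groups case by case, using the classification of Liebeck and Seitz [LS]. The classical groups are due to Lusztig and Xue [L1]. Types $G_2,F_4,E_6$ were first settled, by computer, by Voggesberger [V]. The coadjoint cases that do not reduce to the adjoint case are due to Lusztig [L2] and Xue [X]. All these results concern Dynkin cocharacters only.

For other cocharacters, the condition $G_e^\circ\subset P(\lambda)$ is the subject of the theory of *good gradings*. Over $\mathbb C$ these were classified by Elashvili and Kac [EK]; see also Baur and Wallach [BW] and Brundan and Goodwin [BG]. Goodwin and Topley [GT, §3] extended the theory to good characteristic. I know of no earlier classification in bad characteristic.

### 1.3. New results

Call $\lambda\in\Lambda$ **good** if there is an $E\in\mathfrak g_{\mathbb C}(\lambda=2)$ whose centraliser in $\mathfrak g_{\mathbb C}$ lies in $\mathfrak g_{\mathbb C}(\lambda\ge0)$. For integral gradings this is the notion of [EK]. Let $\Delta(\lambda)$ be the label of $E$, and let $d(\lambda)$ be the finite index $\iota(\lambda,E)$ computed in $G_{\mathbb C}$. Neither depends on $E$, by Lemma 3 below.

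These are characteristic-zero data. Each $\tau_\Delta$ is good, with $\Delta(\tau_\Delta)=\Delta$ and $d(\tau_\Delta)=1$.

**Main Theorem.** *Let $V=\mathfrak g$, let $p$ and $\lambda\in\Lambda$ be arbitrary, and let $e\in\mathfrak g(\lambda=2)$. Then*
$$G_e\subset P(\lambda)\iff \lambda\text{ is good},\quad d(\lambda)=1,\quad\text{and}\quad e\in\mathcal H(\Delta(\lambda)).$$
*If $\lambda$ is good and $d(\lambda)=1$, then $\mathrm{LX}(\lambda)=\mathcal H(\Delta(\lambda))$. Otherwise $\mathrm{LX}(\lambda)=\varnothing$.*

Premet's theorem is the case $\lambda=\tau_\Delta$. The Main Theorem follows from three more precise results. The first two hold for both $\mathfrak g$ and $\mathfrak g^*$, and their proofs use no classification. Put
$$N(\lambda)=\dim\mathfrak g-\dim\mathfrak g(0\le\lambda<2).$$

**Theorem A.** *Let $\lambda\in\Lambda$ and $e\in V(\lambda=2)\cap\mathcal H(\Delta)$. Then $U^-(\lambda)_e$ is connected, and*
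$$\dim G_e/(G_e\cap P(\lambda))\ \ge\ \dim U^-(\lambda)_e\ \ge\ \tfrac12\big(N(\lambda)-\dim\mathcal O_\Delta\big).$$
*The right-hand side is zero if $\lambda$ is good and $\Delta=\Delta(\lambda)$, and is positive otherwise.*

For $\lambda=\tau_\Gamma$ the bound is $\frac12(\dim\mathcal O_\Gamma-\dim\mathcal O_\Delta)$. It is attained whenever $k=\mathbb C$ and the grading is even.

**Theorem B.** *Let $\lambda$ be good, and put $\Delta=\Delta(\lambda)$, $d=d(\lambda)$ and $S=V(\lambda=2)\cap\mathcal H(\Delta)$. Then $S\neq\varnothing$ and $\mathcal H(\Delta)=G\cdot(S+V(\lambda>2))$. Exactly one of the following holds.*

1. *$\iota(\lambda,x)\le d$ for all $x\in V(\lambda\ge2)\cap\mathcal H(\Delta)$.*
2. *$\iota(\lambda,e)=\infty$ for all $e\in V(\lambda=2)$.*

*Case 2 occurs only if $p>0$ and $p$ divides $d$. If $\mathcal H(\Delta)$ is a single orbit, then case 1 holds with equality.*

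In case 1 we say that $\lambda$ **survives** in characteristic $p$. Proposition 7 reduces survival to the invertibility of one explicit linear map. For $V=\mathfrak g$ we decide it completely.

In a classical group, regard $\Delta(\lambda)$ as a partition, and choose a Jordan basis for $E$ consisting of $\lambda$-eigenvectors. Call a part $m$ **shifted** if the $\lambda$-weights on some Jordan block of size $m$ are not centred at $0$.

**Theorem C.** *Let $V=\mathfrak g$ and let $\lambda$ be good. Then $\lambda$ fails to survive if and only if $p=2$ and, on some simple factor of the adjoint group, $\lambda$ is not conjugate to a Dynkin cocharacter and one of the following holds for that factor.*

* *The type is $C$.*
* *The type is $B$ or $D$, and for some shifted part $m$ the number of odd parts larger than $m$, counted with multiplicity, is odd.*
* *The type is $E_7$ and the label is $A_3A_2$.*
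* *The type is $E_8$ and the label is $A_3A_2$, $D_5A_2$ or $D_7(a_1)$.*

*If $\lambda$ survives, then $\iota(\lambda,e)=d(\lambda)$ for all $e\in\mathfrak g(\lambda=2)\cap\mathcal H(\Delta(\lambda))$.*

Theorems A–C determine $\iota(\lambda,e)$ for all $\lambda$ and all $e\in\mathfrak g(\lambda=2)$. The smallest example that fails to survive is $\lambda=(2,0)$ in $\mathrm{Sp}_4$ with $p=2$. There $\Delta(\lambda)=(2,2)$ and $d(\lambda)=2$.

The Liebeck–Seitz tables are used only for the exceptional types in Theorem C. The idea of comparing semistability across characteristics by working over $\mathbb Z$ comes from [CP].

## 2. Preliminaries

Boldface letters denote the standard split forms over $\mathbb Z$. We identify $\mathbf V_{\mathbb C}$ with $\mathfrak g_{\mathbb C}$, using an invariant form if $V=\mathfrak g^*$.

Fix a $W$-invariant rational inner product on $\Lambda$. A rational cocharacter $\mu$ of $G$ is **optimal** for an unstable vector $x$ if it has minimal norm subject to $x\in V(\mu\ge2)$. We use the following facts, valid over every algebraically closed field.

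* **(K1)** (Kempf, Rousseau; see [CP, §2].) Optimal cocharacters exist. They all define the same parabolic subgroup $P(x)$, and they form a single $P(x)$-conjugacy class. Each maximal torus of $P(x)$ contains exactly one of them. The stabiliser of the line $kx$ lies in $P(x)$.
* **(K2)** (Kirwan, Ness; see [T] and [CP] for arbitrary characteristic.) Let $0\ne\mu\in\Lambda$. Let $L^\perp(\mu)$ be generated by the derived group of $L(\mu)$ and the cocharacters of $T$ orthogonal to $\mu$. Then $\mu$ is optimal for $x\in V(\mu\ge2)$ if and only if the component of $x$ in $V(\mu=2)$ is $L^\perp(\mu)$-semistable.
* **(K3)** (Clarke and Premet [CP].) The cocharacters that are optimal for some vector are exactly the conjugates of the $\tau_\Delta$. The stratum $\mathcal H(\Delta)$ consists of the vectors having a conjugate of $\tau_\Delta$ as an optimal cocharacter. Over $\mathbb C$ it equals $\mathcal O_\Delta$.

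The case $\mu=0$ corresponds to $x=0$, and every use of (K2) below is trivial in that case.

**Lemma 1.** *For $\mu\in\Lambda$ there is an open subscheme $\mathbf Y_\mu\subset\mathbf V(\mu\ge2)$ whose geometric points are the vectors for which $\mu$ is optimal. If a sum of weight spaces meets $\mathbf Y_\mu$ over some algebraically closed field, then it meets $\mathbf Y_\mu$ over $\mathbb C$.*

*Proof.* By the Hilbert–Mumford criterion, the non-semistable vectors in $V(\mu=2)$ form the union of the sets $L(\mu)\cdot V(\mu=2,\eta>0)$, where $\eta\in\Lambda$ is orthogonal to $\mu$. Only finitely many subspaces occur. Each of these sets is the image of a closed incidence subscheme of
$$\big(\mathbf L(\mu)/(\mathbf L(\mu)\cap\mathbf P(\eta))\big)\times\mathbf V(\mu=2).$$
The first factor is projective over $\mathbb Z$, so the image is closed. Now apply (K2). The last assertion holds because a nonempty open subscheme of an affine space over $\mathbb Z$ has a complex point. ∎

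**Lemma 2.** *Let $\mathbf Z$ be a smooth $\mathbb Z$-scheme of finite type with geometrically irreducible fibres. Let $s$ be a section of a line bundle with no zeros on $\mathbf Z_{\mathbb C}$. Then on $\mathbf Z_k$ the section $s$ vanishes everywhere or nowhere.*

*Proof.* Each component of the zero locus has codimension at most one and misses the generic fibre. It is therefore a whole fibre. ∎

We also record some standard facts over $\mathbb C$.

**Lemma 3.** *Let $E\in\mathfrak g_{\mathbb C}(\lambda=2)\cap\mathcal O_\Delta$, with centraliser $\mathfrak z\subset\mathfrak g_{\mathbb C}$.*

(a) *$N(\lambda)-\dim\mathcal O_\Delta=\dim\mathfrak z(\lambda<0)+\dim\mathfrak z(\lambda\le-2)$.*

(b) *If $\mathfrak z(\lambda<0)=0$, then $P(\lambda)E$ is dense in $\mathfrak g_{\mathbb C}(\lambda\ge2)$ and equals $\mathcal O_\Delta\cap\mathfrak g_{\mathbb C}(\lambda\ge2)$.*

(c) *If $\mu\in\Lambda$ is optimal for $E$ and $E\in\mathfrak g_{\mathbb C}(\mu=2)$, then $\mu$ is the cocharacter of an $\mathfrak{sl}_2$-triple through $E$. In particular, $\operatorname{ad}E:\mathfrak g_{\mathbb C}(\mu\ge0)\to\mathfrak g_{\mathbb C}(\mu\ge2)$ is surjective with kernel $\mathfrak z$.*

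*Proof.* Use subscripts for $\lambda$-degrees. By the invariant form, the cokernel of $\operatorname{ad}E:\mathfrak g_j\to\mathfrak g_{j+2}$ is dual to $\mathfrak z_{-j-2}$. Hence
$$\dim\mathfrak z_j-\dim\mathfrak z_{-j-2}=\dim\mathfrak g_j-\dim\mathfrak g_{j+2}.$$
Summing over $j\ge0$ gives (a).

In (b) these cokernels vanish for $j\ge0$, so $P(\lambda)E$ is dense. For any $x\in\mathcal O_\Delta\cap\mathfrak g_{\mathbb C}(\lambda\ge2)$ we have
$$\dim P(\lambda)x\ge\dim P(\lambda)-\dim\mathfrak z=\dim P(\lambda)E.$$
So $x$ lies in the dense orbit.

In (c), $\mu$ is conjugate to $\tau_\Delta$, so it belongs to a triple through some $E'\in\mathcal O_\Delta$. By (b) applied to $\mu$, the elements $E$ and $E'$ are $P(\mu)$-conjugate. Both have $\mu$-degree 2, so they are $L(\mu)$-conjugate. ∎

## 3. Proof of Theorem A

Conjugation by $\lambda$ normalises $G_e$. It therefore contracts $U^-(\lambda)_e$ to the identity, so this group is connected. It meets $P(\lambda)$ trivially, which gives the first inequality.

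By (K1) the image of $\lambda$ lies in $P(e)$. Thus $P(e)$ contains a maximal torus of $L(\lambda)$. After conjugating $e$ by $L(\lambda)$ we may assume that $T\subset P(e)$. Let $\mu\in\Lambda$ be optimal for $e$, so that $e\in V(\lambda=2,\mu\ge2)$.

By (K2), the component of $e$ in $V(\lambda=2,\mu=2)$ lies in $\mathbf Y_\mu(k)$. Lemma 1 now gives a complex element
$$E\in\mathfrak g_{\mathbb C}(\lambda=2,\mu=2)\cap\mathbf Y_\mu(\mathbb C).\tag{1}$$
By (K3), $E\in\mathcal O_\Delta$. Let $\mathfrak z$ be its centraliser. Since $E$ has $\lambda$-degree 2, Lemma 3(c) gives an exact sequence
$$0\to\mathfrak z(\lambda<0)\to\mathfrak g_{\mathbb C}(\lambda<0,\mu\ge0)\xrightarrow{\operatorname{ad}E}\mathfrak g_{\mathbb C}(\lambda<2,\mu\ge2)\to0.\tag{2}$$

Over $k$, consider the group
$$R=U^-(\lambda)\cap P(\mu).$$
It is a product of root groups, with Lie algebra $\mathfrak g(\lambda<0,\mu\ge0)$. Its orbit through $e$ satisfies
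$$R\cdot e\subset e+V(\lambda<2,\mu\ge2).$$
Dimensions of weight spaces do not depend on the field. So (2) and Lemma 3(a) give
$$\dim R_e\ \ge\ \dim R-\dim V(\lambda<2,\mu\ge2)\ =\ \dim\mathfrak z(\lambda<0)\ \ge\ \tfrac12\big(N(\lambda)-\dim\mathcal O_\Delta\big).$$
This proves the second inequality. The last assertion of the theorem follows from Lemma 3(a), as does the equality for even gradings over $\mathbb C$. ∎

**Premet's theorem as a corollary.** Let $e\in V(\tau_\Gamma=2)$ satisfy $G_e^\circ\subset P(\tau_\Gamma)$. Theorem A gives $e\in\mathcal H(\Gamma)$. Then $\tau_\Gamma$ has minimal norm, so it is optimal for $e$, and $e$ is semistable by (K2). Conversely, a semistable $e$ has $G_e\subset P(\tau_\Gamma)$ by (K1) and (K2). Hence $\mathrm{LX}(\tau_\Gamma)=\mathcal H(\Gamma)$, for both $\mathfrak g$ and $\mathfrak g^*$.

**Finite fields.** If $G$, $\tau_\Gamma$ and $e$ are defined over $\mathbb F_q$, then the connected unipotent group $U^-(\tau_\Gamma)_e$ has $q^{\dim U^-(\tau_\Gamma)_e}$ rational points. So the weaker condition $G(\mathbb F_q)_e\subset P(\tau_\Gamma)$ already forces $e\in\mathcal H(\Gamma)$, even for $q=2$.

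## 4. Proof of Theorem B

Let $\lambda$ be good, with $\Delta=\Delta(\lambda)$ and $d=d(\lambda)$. Apply the construction of (1), over $\mathbb C$, to an element witnessing that $\lambda$ is good. We obtain $\mu\in\Lambda$ and $E\in\mathcal O_\Delta$ satisfying (1). By Lemma 3(a), the centraliser of this $E$ also has $\mathfrak z(\lambda<0)=0$.

Fix $\mu$ and $E$ for the rest of the paper, and put
$$\nu=\lambda-\mu,\qquad\mathbf Y=\mathbf Y_\mu,\qquad Y=\mathbf Y(k).$$
The set $Y$ is nonempty by (K3). For every $s\in\mathbb Q$, the element $E$ has degree 2 for $\mu+s\nu$. Since $\mu$ is optimal, it follows that $\nu\perp\mu$.

**Lemma 4.** *A vector $y\in V(\lambda\ge2,\mu\ge2)$ lies in $Y$ if and only if its component $y_0\in V(\lambda=2,\mu=2)$ does.*

*Proof.* The component $y'$ of $y$ in $V(\mu=2)$ lies in $V(\nu\ge0)$, and $y_0$ is its limit under $\nu$. A positive multiple of $\nu$ is a cocharacter of $L^\perp(\mu)$. So every $L^\perp(\mu)$-invariant polynomial takes the same value at $y'$ and at $y_0$. Apply (K2). ∎

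**Lemma 5.** *Over any algebraically closed field, if $\mathbf Y$ meets $gV(\lambda\ge2)$, then $g\in P(\mu)P(\lambda)$.*

*Proof.* By the Bruhat decomposition, $g\in P(\mu)\dot wP(\lambda)$ for some $w\in W$. Since $\mathbf Y$ is $P(\mu)$-stable, it meets $V(w\lambda\ge2)$. By Lemma 1 the same holds over $\mathbb C$.

By Lemma 3(b), a complex point of this intersection has the form $\dot whE$ with $h\in P(\lambda)_{\mathbb C}$. Both $E$ and $\dot whE$ have optimal parabolic subgroup $P(\mu)_{\mathbb C}$, so $\dot wh\in P(\mu)_{\mathbb C}$. Hence $w\in W_\mu W_\lambda$, where $W_\mu$ and $W_\lambda$ are the stabilisers in $W$. This condition does not depend on the field. ∎

Let $o$ be the base point of $\mathbf G/\mathbf P(\lambda)$. The generalised Schubert cell $\mathbf P(\mu)o$ is a locally closed subscheme, smooth over $\mathbb Z$ with geometrically irreducible fibres. Define
$$\mathbf X=\{(go,y):g\in\mathbf P(\mu),\ y\in\mathbf Y\cap g\mathbf V(\lambda\ge2,\mu\ge2)\}.$$
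This is an open subscheme of a vector bundle over the cell. Let $f:\mathbf X\to\mathbf Y$ be the projection.

**Proposition 6.** *The morphism $f_k$ is projective, surjective and generically finite of degree $d$. It is étale either everywhere or nowhere. The second case requires $p>0$ and $p\mid d$.*

*Proof.* The scheme $\mathbf X$ is locally closed in $(\mathbf G/\mathbf P(\lambda))\times\mathbf Y$. By Lemma 5, it has the same points as the closed subscheme defined by $y\in g\mathbf V(\lambda\ge2)$. So it is closed, and $f$ is projective.

By Lemma 3(b) applied to $\mu$, we have $\mathbf Y(\mathbb C)=P(\mu)E$. By Lemma 3(b) applied to $\lambda$, the fibre over $E$ is the orbit $(G_{\mathbb C})_E\,o$, which has $d$ points. The equivariant map $f_{\mathbb C}$ is therefore finite étale of degree $d$. This settles the case $p=0$.

The image of $f$ is closed and contains the generic fibre, so $f$ is surjective. The schemes $\mathbf X$ and $\mathbf Y$ are smooth over $\mathbb Z$, of the same relative dimension, with geometrically irreducible fibres. Hence $f_k$ is generically finite.

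Let $p>0$. The local ring of $\mathbf Y$ at the generic point of $\mathbf Y_{\mathbb F_p}$ is a discrete valuation ring with uniformiser $p$. Over this ring $f$ is proper and quasi-finite, hence finite. It is also flat there, because $\mathbf X$ has no $p$-torsion. Thus $\deg f_k=d$.

Lemma 2, applied to the Jacobian determinant of $f$, shows that $f_k$ is étale everywhere or nowhere. In the second case $f_k$ is inseparable, so $p\mid d$. ∎

The next result links the reduced stabiliser to the infinitesimal behaviour of $f$. As before, put $R=U^-(\lambda)\cap P(\mu)$.

**Proposition 7.** *For $e\in Y\cap V(\lambda=2)$ the following are equivalent.*

(i) *$\iota(\lambda,e)<\infty$.*

(ii) *$R_e=\{1\}$.*

(iii) *The linear map $\mathfrak g(\lambda<0,\mu\ge0)\to V(\lambda<2,\mu\ge2)$, $z\mapsto z\cdot e$, is bijective.*

(iv) *$f_k$ is étale.*

*In particular, these conditions do not depend on $e$.*

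*Proof.* (i)⇒(ii). The connected group $U^-(\lambda)_e$ lies in $G_e^\circ\subset P(\lambda)$, so it is trivial.

(ii)⇒(iii). Consider the morphism
$$\varphi:R\to V(\lambda<2,\mu\ge2),\qquad u\mapsto ue-e.$$
Choose $n>0$ with $n\lambda$ integral. Let $t\in k^\times$ act on $R$ by conjugation by $(n\lambda)(t)^{-1}$, and on the target by $t^{2n}(n\lambda)(t)^{-1}$. Then $\varphi$ is equivariant.

In root coordinates, both sides are affine spaces with positive weights. Since $\mathfrak z(\lambda<0)=0$, the sequence (2) shows that the two multisets of weights coincide. Thus $\varphi^*$ is a graded homomorphism between polynomial rings with the same Hilbert series.

By (ii), $\varphi^{-1}(0)$ is a single point. By the graded Nakayama lemma, $\varphi$ is finite. The two dimensions agree, so $\varphi$ is dominant and $\varphi^*$ is injective. Equality of the Hilbert series now forces $\varphi^*$ to be bijective. So $\varphi$ is an isomorphism, and its differential at $1$ is the map in (iii).

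(iii)⇒(iv). The tangent space of $\mathbf X_k$ at $(o,e)$ is $\operatorname{Lie}R\oplus V(\lambda\ge2,\mu\ge2)$, and $df(z,v)=z\cdot e+v$. So $f_k$ is étale at this point. By Proposition 6 it is étale everywhere.

(iv)⇒(i). Each fibre of $f_k$ has $d$ points, and the fibre over $e$ contains $G_e\,o\times\{e\}$. ∎

*Proof of Theorem B.* We begin with two observations.

First, $f_k$ is surjective, so every element of $\mathcal H(\Delta)$ is conjugate to some $y\in Y\cap V(\lambda\ge2)$. By Lemma 4, the components of $y$ in $V(\lambda=2)$ and in $V(\lambda=2,\mu=2)$ lie in $Y$. Thus
$$Y\cap V(\lambda=2,\mu=2)\ne\varnothing,\tag{3}$$
the set $S$ is nonempty, and $\mathcal H(\Delta)\subset G\cdot(S+V(\lambda>2))$.

Second, by Lemma 5 every $x\in\mathcal H(\Delta)\cap V(\lambda\ge2)$ is $P(\lambda)$-conjugate into $Y$. By Lemma 4, every $e\in S$ is then $L(\lambda)$-conjugate into $Y$. These conjugations preserve $\iota$.

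*The dichotomy.* If $f_k$ is étale, then for $y\in Y\cap V(\lambda\ge2)$ the orbit $G_y\,o$ lies in a fibre with $d$ points. This gives case 1. Otherwise $p\mid d$, and Proposition 7 gives $\iota(\lambda,e)=\infty$ for $e\in S$. Theorem A gives the same for $e\in V(\lambda=2)\setminus S$. This is case 2.

*Single orbits.* If $\mathcal H(\Delta)$ is one $G$-orbit, then $Y$ is one $P(\mu)$-orbit by (K1). All fibres of $f_k$ are then finite. By (3) and Proposition 7, $f_k$ is étale. Every $P(\mu)$-orbit in the irreducible variety $\mathbf X_k$ maps onto $Y$ and so has full dimension. There is therefore only one such orbit. Hence $G_y$ is transitive on the $d$ points over $y$, which gives equality in case 1.

*The remaining inclusion.* Let $x\in V(\lambda\ge2)$ have degree-2 component $e\in S$. The group $P(x)\cap P(\lambda)$ contains a maximal torus. After conjugating by $P(\lambda)$, we may therefore assume that some $\mu'\in\Lambda$ is optimal for $x$. Then $e\in V(\mu'\ge2)$.

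By Lemma 1, $\mu'$ is optimal for some $x'\in\mathfrak g_{\mathbb C}(\lambda\ge2)$. By Lemma 3(b), $x'$ lies in $\overline{\mathcal O_\Delta}$, and hence in the closed set $G_{\mathbb C}\cdot\mathfrak g_{\mathbb C}(\mu\ge2)$. So $\|\mu'\|\le\|\mu\|$.

Since $e\in\mathcal H(\Delta)$, the optimal norm for $e$ is $\|\mu\|$. Thus $\mu'$ is optimal for $e$, and so is conjugate to $\tau_\Delta$. Hence $x\in\mathcal H(\Delta)$. ∎

## 5. Proof of Theorem C and the Main Theorem

From now on $V=\mathfrak g$.

### 5.1. Reductions

The map $\mathfrak g\to\operatorname{Lie}G_{\rm ad}$ is bijective on root spaces, and $G$ fixes its kernel pointwise. It is injective on the nullcone. Indeed, suppose $x$ and $x+z$ are unstable, with $z$ in the kernel. Then $z\in\overline{G(x+z)}$ is both unstable and fixed, so $z=0$.

The map therefore identifies the nullcones and the subspaces $\mathfrak g(\eta\ge2)$ for all $\eta$. Hence it preserves the strata and the indices $\iota$. All our data are compatible with direct products. So we may assume that $G$ is simple, of any convenient isogeny type.

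Since $\|\lambda\|^2=\|\mu\|^2+\|\nu\|^2$, the cocharacter $\lambda$ is conjugate to a Dynkin cocharacter exactly when $\nu=0$. In that case $d=1$, and Theorem B gives the result.

If $G$ has type $A$, or $p$ is zero or good, there are as many nilpotent orbits as over $\mathbb C$ (Bala–Carter–Pommerening; see [J]). Each stratum is then one orbit, and Theorem B again gives the result.

We may therefore assume that $\nu\ne0$, and that either $G$ is exceptional or $G$ has type $B$, $C$ or $D$ with $p=2$.

The argument for the next lemma is taken from [P, §2.3].

**Lemma 8.** *Suppose that $\lambda$ survives, as it does over $\mathbb C$. Let $e\in Y\cap\mathfrak g(\lambda=2,\mu=2)$. Then $\nu$ defines a nontrivial central torus in $G_e^\circ/R_u(G_e^\circ)$.*

*Proof.* The image of $\nu$ fixes $e$. Both $\lambda$ and $\mu$ normalise $G_e^\circ$, and $G_e^\circ\subset P(\lambda)\cap P(\mu)$. So they act with nonnegative weights on the Lie algebra of the reductive quotient. The weights of a torus acting on a reductive group are symmetric about $0$. Hence both actions are trivial, and so is that of $\nu$. ∎

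### 5.2. Exceptional groups

We use the following consequence of [LS, Tables 22.1.1–22.1.5], recorded in [P, §§2.4–2.5]. For each exceptional type and each $p$, there is a list $\mathcal L_p$ of labels with these properties.

* If $e$ is nilpotent and $G_e^\circ/R_u(G_e^\circ)$ is not semisimple, then $e\in\mathcal H(\Gamma)$ for some $\Gamma\in\mathcal L_p$.
* For $\Gamma\in\mathcal L_p$, the stratum $\mathcal H(\Gamma)$ is a single orbit.
* $\mathcal L_p=\mathcal L_0$, except that for $p=2$ one removes $A_3A_2$ in types $E_7$ and $E_8$, and also $D_5A_2$ and $D_7(a_1)$ in type $E_8$.

Lemma 8 over $\mathbb C$ gives $\Delta\in\mathcal L_0$. If $\Delta\in\mathcal L_p$, then Theorem B shows that $\lambda$ survives with index $d$. If $\Delta\notin\mathcal L_p$, then (3) and Lemma 8 show that $\lambda$ does not survive. This proves Theorem C for exceptional groups.

### 5.3. Classical groups in characteristic 2

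Let $G=\mathrm{Sp}(M)$ or $\mathrm{SO}(M)$. Square brackets denote $\mu$-degrees.

Over $\mathbb C$, the centraliser of the $\mathfrak{sl}_2$-triple in the full isometry group is a product of groups $\mathrm O_{r_m}$ and $\mathrm{Sp}_{r_m}$, where $r_m$ is the multiplicity of the part $m$ [J, §3]. The orthogonal factors occur for even $m$ in the symplectic case, and for odd $m$ in the orthogonal case.

By Lemma 8, $\nu$ lies in the product of the factors $\mathrm O_2$. So the set $\Sigma$ of shifted parts is nonempty, and each shifted part has multiplicity 2 and the parity just stated. We obtain an orthogonal decomposition into spans of weight vectors, defined over $\mathbb Z$:
$$M=B\oplus\bigoplus_{m\in\Sigma}(A_m\oplus A_m^*).$$
Here $\nu$ has weight $0$ on $B$, weight $t_m>0$ on $A_m$, and weight $-t_m$ on $A_m^*$. The $\mu$-weights on $A_m$ are $1-m,3-m,\dots,m-1$. The space $B$ carries the Dynkin grading of the unshifted parts.

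Put $\mathbf Z=\mathbf Y\cap\mathbf V(\lambda=2,\mu=2)$. Its fibres are nonempty by (3). Let $e\in\mathbf Z(k)$. For $t>0$ and $n\ge1$, consider the determinant of
$$e^n:M(\nu=t)[-n]\to M(\nu=t)[n].$$
As a polynomial in $e$, it has no zeros on $\mathbf Z(\mathbb C)$, by Lemma 3(c). It is nonzero modulo 2, as one sees by taking a Jordan block on each $A_m$. By Lemma 2 it has no zeros on $\mathbf Z(k)$.

Thus $M(\nu=t)$ is a sum of graded Jordan blocks for $e$, all centred at $0$. After conjugating by $L(\lambda)\cap L(\mu)$, we may assume that **each $A_m$ is a single Jordan block for $e$**.

**Symplectic groups.** Take $m\in\Sigma$, so that $m$ is even. The symmetric bilinear forms on $A_m$ make up an $\operatorname{ad}e$-stable direct summand of $\mathfrak g$, of $\nu$-weight $-2t_m$. On it, $\operatorname{ad}e$ sends $b$ to the form
$$(x,y)\mapsto b(ex,y)+b(x,ey).$$
In characteristic 2 this form is alternating. Since $A_m[-1]\neq0$, there is a non-alternating symmetric form of $\mu$-degree 2. So the map in Proposition 7(iii) is not surjective, and $\lambda$ does not survive.

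### 5.4. Orthogonal groups: survival

Let $Q$ be the quadratic form and $\langle\,,\rangle$ its polar form. We claim that every $e\in\mathbf Z(k)$ has the following properties.

* **(O1)** For odd $n\geq1$, the map $e^n:B[-n]\to B[n]$ is bijective.
* **(O2)** For $r\ge1$, the form $Q(e^rx)$ on $B[-2r]$ is nondegenerate. This means that its discriminant, or its half-discriminant in odd dimension, is nonzero. In particular, $e^r$ is injective on $B[-2r]$, and $e^{2r}:B[-2r]\to B[2r]$ is bijective exactly when $\dim B[2r]$ is even.
* **(O3)** The map $e:B[j]\to B[j+2]$ is surjective for $j\ge1$. It is also surjective for $j=0$ if $\dim B[0]$ is even.

Properties (O1) and (O2) say that certain integral polynomials do not vanish at $e$, and they hold on $\mathbf Z(\mathbb C)$. By Lemma 2, it suffices to check that these polynomials are nonzero modulo 2.

An element of $\mathfrak{so}(B)[2]$ is given by arbitrary linear maps $B[-n]\to B[2-n]$ for $n\ge2$, together with an arbitrary alternating form on $B[-1]$. We have $\dim B[-n-2]\le\dim B[-n]$ for $n\ge0$, and the dimensions in odd degrees are even. So we can choose the alternating form nondegenerate, and the maps injective with nondegenerate iterated images in $B[0]$ and $B[-1]$. This proves (O1) and (O2). Property (O3) follows by transposing the injection $e:B[-j-2]\to B[-j]$.

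As a module for $\operatorname{ad}e$, the space $\mathfrak g(\nu<0)$ is a direct sum of spaces of the following four kinds:
$$\operatorname{Hom}(A_m,A_{m'}),\qquad\operatorname{Hom}(A_m,A_{m'}^*),\qquad\textstyle\bigwedge^2A_m^*,\qquad\operatorname{Hom}(A_m,B).$$
For any graded $k[e]$-module $C$, we have the following criterion.

> $(*)$ The map $\operatorname{ad}e:\operatorname{Hom}(A_m,C)[j]\to\operatorname{Hom}(A_m,C)[j+2]$ is surjective if and only if $e^m:C[j+1-m]\to C[j+1+m]$ is surjective.

To see this, let $a\in A_m[1-m]$ generate $A_m$. In the equation $ez-ze=h$, the value $z(a)$ determines $z(ea),\dots,z(e^{m-1}a)$. The only remaining condition is
$$e^mz(a)=\sum_{i=0}^{m-1}e^{m-1-i}h(e^ia).$$
As $h$ varies, the right-hand side takes every value in $C[j+1+m]$. This proves $(*)$.

If $C$ is a Jordan block centred at $0$, the condition in $(*)$ holds for all $j\ge0$. So $\operatorname{ad}e$ is surjective from every degree $j\ge0$ on summands of the first two kinds. The same holds for $\bigwedge^2A_m^*$, which is a quotient of $\operatorname{Hom}(A_m,A_m^*)$.

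It remains to treat $\operatorname{Hom}(A_m,B)[j]$ for $0\le j\le t_m$. These are the degrees with $\mu\ge0$ and $\lambda\le0$.

*Degrees $1\le j\le t_m$.* If $m=1$, surjectivity follows from $(*)$ and (O3). Suppose $m\ge3$. Since $m$ is odd, the complex $\mathfrak{sl}_2$-module $\bigwedge^2A_m^*$ has a three-dimensional summand. Its highest weight vector centralises $E$ and has $\lambda$-weight $2-2t_m$. As $\lambda$ is good, $t_m\le1$, so only $j=1$ can occur. The relevant map factors as
$$B[2-m]\to B[m-2]\to B[m+2],$$
and is surjective by (O1) and (O3).

*Degree $j=0$.* The partition of $B$ has no part equal to $m$. So the spaces $B[1-m]$, $B[m-1]$ and $B[m+1]$ have the same dimension $b_m$, namely the number of unshifted odd parts larger than $m$.

If $b_m$ is even, then $e^m:B[1-m]\to B[m+1]$ is bijective by (O2) and (O3). If $b_m$ is odd, this map is not injective, and hence not surjective. For $m>1$ this follows from (O2). For $m=1$ it holds because $e$ kills the radical of the polar form on $B[0]$.

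By Proposition 7, $\lambda$ survives exactly when $b_m$ is even for all $m\in\Sigma$. Shifted parts have multiplicity 2, so $b_m$ has the same parity as the number of all odd parts larger than $m$. This is the criterion in Theorem C.

### 5.5. Orthogonal groups: the index

Assume that $\lambda$ survives. Let $x\in Y\cap\mathfrak g(\lambda=2)$, and let $e\in\mathbf Z(k)$ be its component of $\mu$-degree 2, normalised as in §5.3.

By §5.4, $\operatorname{ad}e$ maps $\mathfrak g(\lambda=0,\mu>0)$ onto $\mathfrak g(\lambda=2,\mu>2)$. So the orbit of $e$ under $L(\lambda)\cap U(\mu)$ is open in $e+\mathfrak g(\lambda=2,\mu>2)$. It is also closed, being an orbit of a unipotent group on an affine variety. It therefore contains $x$. By Theorem B, it now suffices to prove $\iota(\lambda,e)\ge d$.

Over $\mathbb C$, the centraliser of the triple acts on $\nu$ by changing the signs of the $t_m$, and $d$ is the number of sign patterns that occur. Each single sign change has determinant $-1$. This determinant can be corrected exactly when there is an unshifted odd part. Hence
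$$d=2^{|\Sigma|}\ \text{ if }B[0]\ne0,\qquad d=2^{|\Sigma|-1}\ \text{ if }B[0]=0.$$

Over $k$, take a homogeneous Jordan basis $a_1,\dots,a_m$ of $A_m$, with dual basis $a_1^*,\dots,a_m^*$. Let $s_m$ exchange $a_i$ with $a_{m+1-i}^*$ and fix the other summands. Then $s_m$ is an isometry that commutes with $e$ and with $\mu$.

If $\dim M$ is odd, every isometry lies in $G$. If $\dim M$ is even, $s_m$ has Dickson invariant $m\equiv1\pmod2$.

Suppose that $\dim M$ is even and $B[0]\ne0$. We construct an isometry $s_0$ of $B$ that commutes with $e$ and has Dickson invariant 1. The subspaces $F_r=e^rB[-2r]$, for $r\ge0$, form a decreasing chain in $B[0]$. By (O2), or by nondegeneracy of $B[0]$, the smallest nonzero one contains a vector $u$ with $Q(u)\ne0$. The reflection
$$v\mapsto v-\langle v,u\rangle Q(u)^{-1}u$$
of $B[0]$ preserves every $F_r$. Transport it to $B[-2r]$ through $e^r$, extend it to $B[2r]$ by duality, and let it act trivially on the odd degrees of $B$ and on the other summands of $M$. The resulting isometry $s_0$ has Dickson invariant 1. It commutes with $e$, because an element of $\mathfrak{so}(B)[2]$ is determined by its restriction to negative degrees.

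Now take $I\subset\Sigma$, with $|I|$ even if $B[0]=0$. The product $\prod_{m\in I}s_m$, multiplied by $s_0$ if necessary, lies in $G_e$. This gives $d$ elements of $G_e$.

The quotient of any two of them acts as $s_m$ on some $A_m\oplus A_m^*$. It therefore lowers the $\lambda$-weights of $A_m$ by $2t_m$, and does not lie in $P(\lambda)$. Thus $\iota(\lambda,e)\ge d$. This completes the proof of Theorem C. ∎

### 5.6. Proof of the Main Theorem

Suppose that $G_e\subset P(\lambda)$. By Theorem A, $\lambda$ is good and $e\in\mathcal H(\Delta(\lambda))$. By Theorem B, $\lambda$ survives. By Theorem C, $d(\lambda)=\iota(\lambda,e)=1$.

Conversely, suppose that $\lambda$ is good and $d(\lambda)=1$. No prime divides $d(\lambda)$, so case 1 of Theorem B holds. Thus $G_e\subset P(\lambda)$ for every $e\in\mathfrak g(\lambda=2)\cap\mathcal H(\Delta(\lambda))$.

The description of $\mathrm{LX}(\lambda)$ now follows from the first assertion of Theorem B. ∎
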